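\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[text={14.5cm,21.5cm},centering]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}
\numberwithin{proposition}{section}

\begin{document}

\title[A short proof of uniqueness for a FSI problem]{A short proof of the uniqueness of the equilibrium\\ of a body in a 2D laminar flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rigid body, held by an elastic force and free to move vertically, lies in a planar channel crossed by a stationary Navier-Stokes flow. Bocchi and Gazzola proved, with no symmetry assumption, that this system has exactly one equilibrium when the inflow is small. We give a short proof of their theorem. One cut-off function provides a solenoidal extension that stays bounded as the body approaches a wall, a test field for the lift, and an area-preserving deformation of the channel. The result then follows from an energy estimate and from the Implicit Function Theorem at the state of rest. The proof allows a slower growth of the elastic force near the moving wall and shows that the equilibrium position is a Lipschitz function of the strength of the inflow.\\
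\textbf{Mathematics Subject Classification:} 35Q35, 76D05, 74F10.
\end{abstract}

\maketitle

\section{Introduction}

Fix $L>H>0$. The rectangle $R=(-L,L)\times(-H,H)$ represents a channel containing a rigid body. At rest, the body occupies a closed domain $B\subset R$ with barycenter at the origin. It may only slide vertically: after a displacement $h$ it occupies $B_h=B+he_2$ and leaves the region $\Omega_h=R\setminus B_h$ to a fluid of viscosity $\mu>0$. The velocity $u$ and the pressure $p$ of the fluid satisfy
\begin{equation}\label{NS}
-\mu\Delta u+u\cdot\nabla u+\nabla p=0,\qquad\nabla\cdot u=0\qquad\mbox{in }\Omega_h.
\end{equation}
The fluid enters and leaves the channel horizontally, with a strength measured by a parameter $\lambda\ge0$, and the top wall may slide along itself. The flow exerts a vertical force on the body, the lift, while an elastic force pulls the body back towards $B$. An equilibrium is a configuration in which these two forces balance.

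When the body and the flow are symmetric, $h=0$ is the only equilibrium position for small $\lambda$, see \cite{BGG,BBGGP}. Bocchi and Gazzola \cite[Theorem 3.1]{BG} removed all symmetry and proved that, for small $\lambda$, there is still exactly one equilibrium {\it among all positions of the body}, including those close to the walls. Later works study the dependence of the lift on the shape of the body \cite{BG2}, a 3D beam near its rest position \cite{BBG}, and the motion of an ellipse in a Poiseuille flow \cite{BHPS}. Our purpose is to give a short proof of the theorem in \cite{BG}. We keep the general plan of that paper: away from $h=0$ the elastic force exceeds the lift, and near $h=0$ their difference is increasing. Both steps are simplified.

In Section \ref{sec-fluid} we estimate the fluid velocity for a given position of the body. Following the classical method \cite[Chapter IX]{Galdi}, we extend the boundary data by cutting off a stream function. We normalize this function to vanish on the wall that the body approaches, so that no flux is forced through the narrow gap. In \cite{BG} the flux is diverted to the wide gap only when both walls are at rest. If this is done in every case, the extension is {\it bounded uniformly with respect to $h$}, and the ordinary Poincar\'e inequality controls the nonlinear term.

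In Section \ref{sec-FSI} we state the main result, Theorem \ref{main}, and a bound for the lift, Theorem \ref{lift-theo}. The bound is proved in Section \ref{sec-lift} with a test field of the form used in \cite{BG}. Thanks to the new extension, H\"older's inequality on the whole of $\Omega_h$ is enough, and the blow-up exponent at the moving wall drops from $3$ to $2$.

In Section \ref{sec-main} we move the body by the flow of this same test field. Such area-preserving changes of variables go back to \cite{IW} and are standard for rigid bodies in a fluid \cite{Tak}. We then apply the Implicit Function Theorem, a familiar tool for variable domains \cite{BFLS,BG,MM}, once, at the state of rest, and jointly in $(\lambda,h)$. This gives a strong solution whose lift is of class $C^1$ in $(\lambda,h)$. Since the lift vanishes identically for $\lambda=0$, its $h$-derivative is small for small $\lambda$, and {\it it does not have to be computed}. This observation replaces the estimates in \cite[Propositions 5.1 and 5.2]{BG}. We need neither the existence theory for the Navier-Stokes equations nor bounds on the pressure. Apart from textbook facts, we only quote the $H^2$-regularity for the linear Stokes system, which is used for the single domain $\Omega_0$.

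\section{The fluid problem for a given position of the body}\label{sec-fluid}

We assume that $B$ is of class $W^{2,\infty}$, that is $C^{1,1}$, and has connected complement, so that $\Omega_h$ is a domain. Put
$$
\delta_b=-\min_{B}x_2,\qquad\delta_t=\max_{B}x_2,\qquad\tau=\max_{B}|x_1|<L.
$$
The admissible displacements form the interval $I=(-H+\delta_b,H-\delta_t)$. For $h\in I$, the gaps below and above the body have widths
$$
\eps_b(h)=H-\delta_b+h,\qquad\eps_t(h)=H-\delta_t-h.
$$
We write $\Gamma_b,\Gamma_t,\Gamma_l,\Gamma_r$ for the bottom, top, left and right sides of $R$. The data are a number $U\ge0$ and two profiles $V_{\rm in},V_{\rm out}\in W^{2,\infty}(-H,H)$ with
\begin{equation}\label{match}
V_{\rm in}(-H)=V_{\rm out}(-H)=0,\quad V_{\rm in}(H)=V_{\rm out}(H)=U,\quad\int_{-H}^HV_{\rm in}=\int_{-H}^HV_{\rm out}.
\end{equation}
For $\lambda\ge0$, the boundary conditions are
\begin{equation}\label{BC}
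u_{|\partial B_h}=u_{|\Gamma_b}=0,\quad u_{|\Gamma_t}=\lambda Ue_1,\quad u_{|\Gamma_l}=\lambda V_{\rm in}e_1,\quad u_{|\Gamma_r}=\lambda V_{\rm out}e_1.
\end{equation}

\begin{definition}
A strong solution is a pair $(u,p)\in H^2(\Omega_h)\times H^1(\Omega_h)$ that satisfies \eqref{NS} a.e.\ and \eqref{BC} pointwise. We fix the additive constant in the pressure by requiring that $\int_{\Omega_h}p=0$.
\end{definition}

We call {\it near wall} the side $\Gamma_b$ if $h\le0$ and the side $\Gamma_t$ if $h>0$. Its distance from the body and its normalized speed are
$$
(\eps_h,U_h)=\begin{cases}(\eps_b(h),0)&\mbox{if }h\le0,\\ (\eps_t(h),U)&\mbox{if }h>0.\end{cases}
$$
Notice that $\eps_h\le2H$ and that the other gap has width at least $H-\max\{\delta_b,\delta_t\}>0$. We denote by $\|\cdot\|_2$, $\|\cdot\|_4$, $\|\cdot\|_\infty$ the Lebesgue norms on $\Omega_h$. The constants $C$ may depend on $\mu,R,B,V_{\rm in},V_{\rm out}$, but never on $h$, $\lambda$ or the solution.

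\begin{theorem}\label{fluid}
Let $\kappa_h=1+U_h\eps_h^{-1/2}$. There exists $\Lambda_0\in(0,1]$ such that, for all $h\in I$ and $\lambda\in[0,\Lambda_0]$, every strong solution satisfies
\begin{equation}\label{energy}
\|u\|_2+\|\nabla u\|_2\le C\lambda\kappa_h.
\end{equation}
If $\lambda\kappa_h\le\Lambda_0$, there is at most one strong solution.
\end{theorem}

We first construct the two vector fields on which the whole paper rests.

\begin{lemma}\label{fields}
For every $h\in I$ there exist solenoidal fields $s_h\in W^{2,\infty}(R)$ and $w_h\in C_c^\infty(R)$ such that $s_h=0$ and $w_h=e_2$ in a neighborhood of $B_h$, the field $\lambda s_h$ satisfies \eqref{BC}, and
\begin{equation}\label{bounds}
\|s_h\|_\infty\le C,\quad\|\nabla s_h\|_2\le C\kappa_h,\quad\|w_h\|_\infty\le C\eps_h^{-1},\quad\|\nabla w_h\|_2\le C\eps_h^{-3/2}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\theta\in C^\infty(\R)$ with $\theta=0$ on $(-\infty,\frac13]$ and $\theta=1$ on $[\frac23,\infty)$. The function
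$$
\chi_h(x)=\theta\Big(\frac{L-|x_1|}{L-\tau}\Big)\,\theta\Big(\frac{H+x_2}{\eps_b(h)}\Big)\,\theta\Big(\frac{H-x_2}{\eps_t(h)}\Big)
$$
belongs to $C_c^\infty(R)$ and equals $1$ near $B_h$. Let $x_2=a$ be the near wall, so that $a=\pm H$, and define
$$
\Psi(x)=\int_a^{x_2}\Big[V_{\rm in}(t)+\theta\Big(\frac{x_1}{L}\Big)\big(V_{\rm out}(t)-V_{\rm in}(t)\big)\Big]dt .
$$
Then $\|\Psi\|_{W^{3,\infty}(R)}\le C$. With $\nabla^\perp=(-\partial_2,\partial_1)$, we set
$$
s_h=-\nabla^\perp\big((1-\chi_h)\Psi\big),\qquad w_h=\nabla^\perp(x_1\chi_h).
$$
By \eqref{match}, $\Psi$ is constant on $\Gamma_b$ and on $\Gamma_t$, and it does not depend on $x_1$ near $\Gamma_l$ and $\Gamma_r$. Hence $s_h=(\partial_2\Psi)e_1$ on $\partial R$, which gives \eqref{BC}. Only \eqref{bounds} remains to be checked.

Consider the strip $S=\{x\in R:|x_2-a|<\eps_h\}$, of area $2L\eps_h$. Outside $S$, the derivatives of $\chi_h$ up to order two are bounded by $C$, and therefore so are $s_h$, $w_h$ and their gradients. On the near wall we have $\Psi=0$ and $|\nabla\Psi|=U_h$. Thus, in $S$,
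$$
|\nabla\Psi|\le C(U_h+\eps_h),\qquad|\Psi|\le C\eps_h(U_h+\eps_h),\qquad|\nabla^k\chi_h|\le C\eps_h^{-k}\quad(k=0,1,2).
$$
By the product rule, we have in $S$
$$
|s_h|\le C,\qquad|\nabla s_h|\le C(1+U_h\eps_h^{-1}),\qquad|w_h|\le C\eps_h^{-1},\qquad|\nabla w_h|\le C\eps_h^{-2},
$$
and \eqref{bounds} follows by integration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fluid}]
{\it A priori bound.} Extended by zero in $B_h$, the field $u$ belongs to $H^1(R)$ and vanishes on $\Gamma_b$, so that $\|u\|_2\le2H\|\nabla u\|_2$. The field $v=u-\lambda s_h$ is solenoidal and belongs to $H^1_0(\Omega_h)$. We multiply \eqref{NS} by $v$, integrate by parts and use $\int_{\Omega_h}(u\cdot\nabla v)\cdot v=0$ to get
$$
\mu\|\nabla v\|_2^2=-\lambda\mu\int_{\Omega_h}\nabla s_h:\nabla v+\lambda\int_{\Omega_h}(u\cdot\nabla v)\cdot s_h
\le\lambda\big(\mu\|\nabla s_h\|_2+\|s_h\|_\infty\|u\|_2\big)\|\nabla v\|_2 .
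$$
By \eqref{bounds}, it follows that
$$
\|\nabla u\|_2\le\|\nabla v\|_2+\lambda\|\nabla s_h\|_2\le C\lambda\kappa_h+C\lambda\|\nabla u\|_2 .
$$
The last term is absorbed if $\Lambda_0$ is small, and \eqref{energy} follows.

{\it Uniqueness.} Let $(u,p)$ and $(\tilde u,\tilde p)$ be strong solutions and let $d=u-\tilde u$. We test the difference of their equations with $d$. By \eqref{energy} and the embedding $H^1_0(R)\subset L^4(R)$,
$$
\mu\|\nabla d\|_2^2=-\int_{\Omega_h}(d\cdot\nabla u)\cdot d\le\|\nabla u\|_2\|d\|_4^2\le C\lambda\kappa_h\|\nabla d\|_2^2 .
$$
After reducing $\Lambda_0$, the condition $\lambda\kappa_h\le\Lambda_0$ forces $d=0$, and then $p=\tilde p$.
\end{proof}

\section{Equilibria of the coupled problem}\label{sec-FSI}

The lift of a strong solution is
\begin{equation}\label{lift}
\mathcal L_h(u,p)=-e_2\cdot\int_{\partial B_h}\mathbb T(u,p)n,\qquad\mathbb T(u,p)=\mu(\nabla u+\nabla u^T)-p\,\mathbb I,
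\end{equation}
where the unit normal $n$ points into $B_h$. The elastic force is described by a function $f\in C^0(I)$ such that, for some $\gamma>0$,
\begin{equation}\label{f1}
f(0)=0,\qquad f(h_1)-f(h_2)\ge\gamma(h_1-h_2)\quad\mbox{for all }h_1>h_2\mbox{ in }I.
\end{equation}
We also require that $f$ blows up at both endpoints of $I$:
\begin{equation}\label{f2}
\liminf_{h\to\partial I}\frac{|f(h)|}{m(h)}>0,\qquad\mbox{where}\quad m(h)=\eps_h^{-3/2}+U_h\eps_h^{-2}.
\end{equation}
An {\it equilibrium} is a triple $(u,p,h)$ such that $h\in I$, the pair $(u,p)$ is a strong solution to \eqref{NS} and \eqref{BC} in $\Omega_h$, and
$$
f(h)=\mathcal L_h(u,p).
$$

\begin{theorem}\label{main}
Let $V_{\rm in},V_{\rm out}\in W^{2,\infty}(-H,H)$ satisfy \eqref{match} and let $f\in C^0(I)$ satisfy \eqref{f1}-\eqref{f2}. There exists $\Lambda_1>0$ such that, for every $\lambda\in[0,\Lambda_1)$, there is exactly one equilibrium $(u,p,h)\in H^2(\Omega_h)\times H^1(\Omega_h)\times I$. Its position $h=\mathfrak h(\lambda)$ is a Lipschitz function on $[0,\Lambda_1)$, and $\mathfrak h(0)=0$.
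\end{theorem}

This statement contains \cite[Theorem 3.1]{BG}. There, $U\in\{0,1\}$, the function $\mathfrak h$ is shown to be continuous, and \eqref{f2} is replaced by
$$
\limsup_{h\to-H+\delta_b}f(h)\,\eps_b(h)^{3/2}<0,\qquad\liminf_{h\to H-\delta_t}\frac{f(h)}{\max\{\eps_t(h)^{-3/2},U\eps_t(h)^{-3}\}}>0.
$$
These conditions imply \eqref{f2}, because $\eps^{-2}\le\eps^{-3}$ for $\eps\le1$.

The weight $m$ comes from the next bound, which holds whether or not the fluid problem has a unique solution.

\begin{theorem}\label{lift-theo}
There exists $C_0>0$ such that, for all $h\in I$ and $\lambda\in[0,\Lambda_0]$, every strong solution satisfies
$$
|\mathcal L_h(u,p)|\le C_0\lambda\,m(h).
$$
\end{theorem}

\section{Proof of Theorem \ref{lift-theo}}\label{sec-lift}

We write \eqref{NS} as $\nabla\cdot\mathbb T(u,p)=u\cdot\nabla u$ and multiply by $w_h$. This field is solenoidal, equals $e_2$ on $\partial B_h$ and vanishes on $\partial R$. An integration by parts therefore gives
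$$
\mathcal L_h(u,p)=-\mu\int_{\Omega_h}(\nabla u+\nabla u^T):\nabla w_h-\int_{\Omega_h}(u\cdot\nabla u)\cdot w_h .
$$
By \eqref{energy} and \eqref{bounds},
$$
|\mathcal L_h(u,p)|\le2\mu\|\nabla u\|_2\|\nabla w_h\|_2+\|u\|_2\|\nabla u\|_2\|w_h\|_\infty\le C\lambda\kappa_h\eps_h^{-3/2}+C\lambda^2\kappa_h^2\eps_h^{-1}.
$$
Now $\kappa_h\eps_h^{-3/2}=m(h)$ and $\kappa_h^2\eps_h^{-1}\le2\eps_h^{-1}+2U_h^2\eps_h^{-2}\le Cm(h)$. Since $\lambda\le1$, the proof is complete.\qed

\section{Proof of Theorem \ref{main}}\label{sec-main}

\subsection{The lift near the state of rest}

We use the following regularity result for the linear Stokes system. It is contained in \cite[Theorem 2]{KO} for polygons, and in \cite[Theorem 3]{AG} or \cite[Theorem IV.5.8]{BF} for $C^{1,1}$ domains.

\begin{itemize}
\item[(S)] {\it Let $D\subset\R^2$ be a convex polygon or a bounded $C^{1,1}$ domain, and let $(v,q)\in H^1_0(D)\times L^2(D)$. If $-\mu\Delta v+\nabla q\in L^2(D)$ and $\nabla\cdot v$ is an $H^1$ function with compact support in $D$, then $(v,q)\in H^2(D)\times H^1(D)$.}
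\end{itemize}

The use of \cite{KO} at the corners of $R$ is suggested in \cite[Remark 2.3]{BG}. Consider the Banach space
$$
X=\Big\{(v,q)\in H^2(\Omega_0)\times H^1(\Omega_0):\ \nabla\cdot v=0,\ \ v_{|\partial\Omega_0}=0,\ \ \int_{\Omega_0}q=0\Big\}.
$$

\begin{lemma}\label{stokes}
The map $(v,q)\mapsto-\mu\Delta v+\nabla q$ is an isomorphism from $X$ onto $L^2(\Omega_0;\R^2)$.
\end{lemma}

\begin{proof}
The map is bounded. For $g\in L^2(\Omega_0)$, the system $-\mu\Delta v+\nabla q=g$, $\nabla\cdot v=0$ has a unique weak solution $(v,q)\in H^1_0(\Omega_0)\times L^2(\Omega_0)$ with $\int_{\Omega_0}q=0$, see \cite[Theorem IV.1.1]{Galdi}. It suffices to show that $(v,q)\in X$. Let $\chi_0$ be the cut-off function of Lemma \ref{fields} for $h=0$. For $\eta=\chi_0$ and for $\eta=1-\chi_0$ we have
$$
-\mu\Delta(\eta v)+\nabla(\eta q)=\eta g-2\mu\nabla\eta\cdot\nabla v-\mu(\Delta\eta)v+q\nabla\eta\in L^2(\Omega_0),
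$$
and $\nabla\cdot(\eta v)=v\cdot\nabla\eta$ is an $H^1$ function with compact support in $\Omega_0$. After extension by zero, we apply (S) to $(1-\chi_0)(v,q)$ in the rectangle $R$, and to $\chi_0(v,q)$ in a large disk with $B$ removed. Adding the two pairs gives $(v,q)\in X$.
\end{proof}

\begin{proposition}\label{local}
There exist $r>0$ with $[-r,r]\subset I$ and $\Lambda\in(0,\Lambda_0]$ such that, for all $(\lambda,h)\in[0,\Lambda]\times[-r,r]$, there is exactly one strong solution. Its lift $\ell(\lambda,h)$ is of class $C^1$ on this rectangle, and
$$
\ell(0,h)=0,\qquad|\partial_h\ell(\lambda,h)|\le\gamma/2 .
$$
\end{proposition}

\begin{proof}
{\it Change of variables.} Let $s_0,w_0$ be the fields of Lemma \ref{fields} for $h=0$, and let $\Phi_h$ be the flow of $w_0$:
$$
\partial_h\Phi_h(y)=w_0(\Phi_h(y)),\qquad\Phi_0(y)=y.
$$
Since $w_0\in C_c^\infty(R)$ is solenoidal, $\Phi_h$ is an area-preserving diffeomorphism of $\overline R$, it is smooth in $(h,y)$, and it is the identity near $\partial R$. Since $w_0=e_2$ near $B$, there exists $\rho>0$ such that $\Phi_h(y)=y+he_2$ for all $y$ in a neighborhood of $B$ and all $|h|<\rho$. For these $h$ we have $h\in I$ and $\Phi_h(\Omega_0)=\Omega_h$.

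Let $J_h$ be the Jacobian matrix of $\Phi_h$. Given $\lambda\in\R$, $|h|<\rho$ and $(v,q)\in X$, we define $(u,p)\in H^2(\Omega_h)\times H^1(\Omega_h)$ by
\begin{equation}\label{push}
u\circ\Phi_h=J_h(\lambda s_0+v)=:z,\qquad p\circ\Phi_h=q .
\end{equation}
Then $p$ has zero mean, and $u$ satisfies \eqref{BC} because $J_h=\mathbb I$ near $\partial\Omega_0$. Moreover, $u$ is solenoidal, since
$$
\int_{\Omega_h}u\cdot\nabla\varphi=\int_{\Omega_0}(\lambda s_0+v)\cdot\nabla(\varphi\circ\Phi_h)=0\qquad\forall\varphi\in C_c^\infty(\Omega_h).
$$
Hence $(u,p)$ is a strong solution as soon as
$$
G(\lambda,h,v,q):=(-\mu\Delta u+u\cdot\nabla u+\nabla p)\circ\Phi_h
$$
vanishes.

{\it Existence.} By the chain rule, with $\nabla_h=(J_h^{-1})^T\nabla$,
$$
G(\lambda,h,v,q)=-\mu(\nabla_h\cdot\nabla_h)z+z\cdot\nabla_hz+\nabla_hq .
$$
Each term is a bounded linear or quadratic map of $(\lambda,v,q)$ into $L^2(\Omega_0)$, because $H^2(\Omega_0)\subset L^\infty(\Omega_0)$, and its coefficients are smooth functions of $(h,y)$. Thus $G:\R\times(-\rho,\rho)\times X\to L^2(\Omega_0)$ is of class $C^1$. It vanishes at the origin and, since $J_0=\mathbb I$, its derivative with respect to $(v,q)$ at the origin is the isomorphism of Lemma \ref{stokes}. The Implicit Function Theorem gives $r\in(0,\rho)$ and a $C^1$ map $[-r,r]^2\ni(\lambda,h)\mapsto(v,q)\in X$ along which $G=0$. For $\lambda\ge0$, \eqref{push} is then a strong solution. Since $\kappa_h$ is bounded on $[-r,r]$, Theorem \ref{fluid} shows that it is the only one for $\lambda\in[0,\Lambda]$, if $\Lambda\le\min\{r,\Lambda_0\}$ is small enough.

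{\it The lift.} Near $B$, the map $\Phi_h$ is a translation and $s_0=0$. Therefore,
$$
\ell(\lambda,h)=-e_2\cdot\int_{\partial B}\mathbb T(v,q)n .
$$
By the Trace Theorem, the right-hand side is a fixed bounded linear functional of $(v,q)\in X$, so that $\ell$ is of class $C^1$. For $\lambda=0$ the solution is $(u,p)=(0,0)$, whence $\ell(0,h)=\partial_h\ell(0,h)=0$ for all $|h|\le r$. By uniform continuity, $|\partial_h\ell|\le\gamma/2$ after reducing $\Lambda$.
\end{proof}

\subsection{End of the proof}

Let $r$, $\Lambda$ and $\ell$ be as in Proposition \ref{local}. By \eqref{f1}, the function $|f|/m$ is continuous and positive on $I\setminus\{0\}$. By \eqref{f2}, there is then $K_0>0$ such that $|f(h)|\ge K_0m(h)$ for all $h\in I$ with $|h|\ge r$. We put $\Lambda_1=\min\{\Lambda,K_0/C_0\}$ and fix $\lambda\in[0,\Lambda_1)$. By Theorem \ref{lift-theo}, every strong solution satisfies
\begin{equation}\label{far}
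|\mathcal L_h(u,p)|<|f(h)|\qquad\mbox{if }|h|\ge r .
\end{equation}
So there is no equilibrium with $|h|\ge r$.

By Proposition \ref{local}, the equilibria with $|h|\le r$ correspond one-to-one to the zeros of the continuous function $\phi_\lambda(h)=f(h)-\ell(\lambda,h)$. From \eqref{far} we get $\phi_\lambda(-r)<0<\phi_\lambda(r)$, while \eqref{f1} and the bound on $\partial_h\ell$ give
$$
\phi_\lambda(h_1)-\phi_\lambda(h_2)\ge\frac\gamma2(h_1-h_2)\qquad\mbox{for }-r\le h_2<h_1\le r .
$$
Hence $\phi_\lambda$ has exactly one zero $\mathfrak h(\lambda)$, and there is exactly one equilibrium. Since $\phi_0=f$, we have $\mathfrak h(0)=0$. Finally, if $\lambda'\in[0,\Lambda_1)$ and $h'=\mathfrak h(\lambda')$, then
$$
\frac\gamma2|\mathfrak h(\lambda)-h'|\le|\phi_\lambda(h')|=|\ell(\lambda',h')-\ell(\lambda,h')|\le|\lambda-\lambda'|\max_{[0,\Lambda]\times[-r,r]}|\partial_\lambda\ell| .
$$
Thus $\mathfrak h$ is Lipschitz continuous, and Theorem \ref{main} is proved.\qed

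\end{document}
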